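\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Proj}{\mathbf{P}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\gp}{\mathfrak{p}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\title[Generic abelian varieties with good reduction]{Generic abelian varieties with everywhere good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
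We construct abelian varieties of arbitrarily large dimension over real quadratic fields which have everywhere good reduction and geometric endomorphism ring $\Z$. Every dimension $g\equiv 0,3\pmod 4$ occurs over infinitely many real quadratic fields, and every dimension $g\ge2$ occurs over infinitely many totally real quartic fields. The varieties are Jacobians of explicit hyperelliptic curves. Their $\ell$-adic Galois images are open in $\GSp_{2g}(\Z_\ell)$, and they are not isogenous to their Galois conjugates.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Fontaine~\cite{Fon} and Abrashkin~\cite{Abr}, every non-zero abelian variety over $\Q$ has a prime of bad reduction. The same is known for some other fields of small root discriminant; see~\cite{Sch,BK}. It fails over many quadratic fields. Elliptic curves with everywhere good reduction exist over infinitely many of them~\cite{Set,CT}. In higher dimension one can take products, or the abelian varieties over $\Q(\sqrt D)$ which Shimura cut out of $J_1(D)$ (see \cite[\S7.7]{Shi} and~\cite{DR}). Demb\'el\'e and Kumar~\cite{DK} found simple surfaces over real quadratic fields which are not of this kind. Demb\'el\'e~\cite{Dem} then found surfaces which are not isogenous to their Galois conjugates.

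The surfaces in \cite{DK,Dem} were located by means of Hilbert modular forms, so they have real multiplication. Demb\'el\'e asked for an example with endomorphism ring $\Z$. D\c{a}browski and Sadek~\cite{DS} obtained examples from genus $2$ curves over $\Q$ which acquire good reduction over a quadratic field. They also asked for which pairs $(g,d)$ there is a curve of genus $g$ with everywhere good reduction over a field of degree $d$. For large $g$, Moret-Bailly's theorem on integral points of stacks~\cite{MB} gives abelian schemes over the integers of some number field, but it does not control the degree. We know of no earlier example with geometric endomorphism ring $\Z$ and $g\ge3$ over a quadratic field. Nor do we know of an earlier bound, independent of $g$, for the degree that is needed.

The purpose of this paper is to supply both. We call a principally polarized abelian variety $A$ of dimension $g$ over a number field $F$ \emph{generic} if, for every prime $\ell$, the image of $\Gal(\Qbar/F)$ acting on the Tate module $T_\ell A$ is open in $\GSp_{2g}(\Z_\ell)$. This implies that $\End_{\Qbar}(A)=\Z$, and in particular that $A$ is absolutely simple.

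\begin{thm}\label{thm:main}
Let $g\ge2$ and $d\ge2$ be integers such that
\begin{equation}\label{eq:cong}
(2g+1)^d\equiv1\pmod{16}.
\end{equation}
Then there are infinitely many totally real fields $F$ of degree $d$ over which there is a principally polarized abelian variety $A$ of dimension $g$ with the following properties.
\begin{enumerate}
\item[(a)] $A$ has everywhere good reduction.
\item[(b)] $A$ is generic. In particular, $\End_{\Qbar}(A)=\Z$.
\item[(c)] The $d$ Galois conjugates of $A$ are pairwise non-isogenous over $\Qbar$.
\end{enumerate}
For large $X$, the number of such fields of discriminant at most $X$ is
\[
\gg_{g,d} X^{1/(8d-8)}(\log X)^{1-d}.
\]
\end{thm}

By (c), the field $F$ is determined by the $\Qbar$-isogeny class of $A$. So we obtain infinitely many geometric isogeny classes, none of which comes from a smaller field. Condition~\eqref{eq:cong} covers the following cases.

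\begin{cor}\label{cor:main}
Generic abelian varieties of dimension $g\ge2$ with everywhere good reduction exist
\begin{enumerate}
\item[(a)] over infinitely many real quadratic fields, if $g\equiv0,3\pmod4$;
\item[(b)] over infinitely many totally real quartic fields, for every $g$;
\item[(c)] over infinitely many totally real fields of each degree $d\ge2$, if $8\mid g$.
\end{enumerate}
\end{cor}

Thus in every degree $d>1$, the Fontaine--Abrashkin theorem fails for generic abelian varieties of unbounded dimension. The least degree of a field over which there is a generic abelian variety of dimension $g$ with everywhere good reduction is always at most $4$, and it is exactly $2$ when $g\equiv0,3\pmod4$. We do not determine it for the remaining $g\ge5$; see Remark~\ref{rem:obstruction}.

Our construction does not use modular forms. It has three ingredients: (a) a pencil of hyperelliptic curves whose only singular fibre over $\mathbf G_m$ has a cusp instead of a node, (b) a family of units at which the discriminant of this pencil generates the fourth power of an ideal, and (c) open image theorems combined with Hilbert irreducibility. In (b), we force an ideal to be a power by prescribing a norm. This device is familiar from Yamamoto's work on class groups~\cite{Yam}, where trinomials are also used to construct unramified extensions.

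The paper is organized as follows. Section~\ref{sec:background} collects the known results that we use, and Sect.~\ref{sec:strategy} introduces the pencil. In Sect.~\ref{sec:curves} we determine its reduction and its monodromy. In Sect.~\ref{sec:fields} we construct the units and prove Theorem~\ref{thm:main}. Section~\ref{sec:examples} makes the quadratic case explicit.

\section{Background}\label{sec:background}

\subsection{Reduction of Jacobians}
Throughout, $E$ denotes a field of characteristic zero which is complete for a normalized discrete valuation $v$, with ring of integers $\CO_E$, uniformizer $\pi$ and perfect residue field $k$. An abelian variety over $E$ has potentially good reduction if and only if inertia acts on its $\ell$-adic Tate module through a finite group, where $\ell\ne\operatorname{char}k$ \cite[Theorem 2]{ST}. We will also need the following standard criterion for good reduction over $E$ itself.

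\begin{lem}\label{lem:rank}
Let $C/E$ be a smooth projective geometrically connected curve of genus $g$ with a rational point. Suppose that $v$ has two distinct extensions to $E(C)$ whose residue fields are the function fields of geometrically integral curves over $k$, of geometric genera $g_1$ and $g_2$. If $g_1+g_2=g$, then the Jacobian of $C$ has good reduction over $E$.
\end{lem}

\begin{proof}
By resolution of singularities, there is a regular proper flat model $\mathcal C/\CO_E$ on which both valuations correspond to components of the special fibre. Since $C$ has a rational point, $\Pic^0_{\mathcal C/\CO_E}$ is the identity component of the N\'eron model of the Jacobian \cite[Theorem 9.5/4]{BLR}. Its special fibre has dimension $g$. It maps onto the product of the Jacobians of the normalizations of the two components \cite[\S9.2]{BLR}, which also has dimension $g$. Hence it is an abelian variety.
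\end{proof}

\subsection{Open image theorems}

\begin{thm}[Zarhin, Hall]\label{thm:ZH}
Let $f\in\Q[x]$ have degree $2g+1\ge5$ and Galois group $S_{2g+1}$, and let $J$ be the Jacobian of $y^2=f(x)$. Suppose that, over some number field, $J$ has a place of semistable reduction of toric rank one. Then $\Gal(\Qbar/\Q)$ acts on $T_\ell J$ with image $\GSp_{2g}(\Z_\ell)$ for all large $\ell$.
\end{thm}

Indeed, $\End_{\Qbar}(J)=\Z$ by \cite[Theorem 2.1]{Zar}, so the image modulo $\ell$ is $\GSp_{2g}(\F_\ell)$ for large $\ell$ by \cite[Theorem 1]{Hal}. To pass to $\Z_\ell$, one uses the surjectivity of the cyclotomic character, together with the fact that for $\ell\ge5$ no proper closed subgroup of $\Sp_{2g}(\Z_\ell)$ maps onto $\Sp_{2g}(\F_\ell)$~\cite{SerV}.

\begin{lem}\label{lem:one-prime}
A principally polarized abelian variety over a number field is generic as soon as its $\ell$-adic Galois image is open in $\GSp_{2g}(\Z_\ell)$ for one prime $\ell$.
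\end{lem}

\begin{proof}
The Mumford--Tate group, extended to $\Q_\ell$, contains the identity component of the Zariski closure of the image~\cite{Del}. So it equals $\GSp_{2g}$, and the Mumford--Tate conjecture holds at $\ell$. It then holds at every prime \cite[Theorem 4.3]{LP}. Finally, the image is always open in its Zariski closure~\cite{Bog}.
\end{proof}

\subsection{Hilbert irreducibility}
We use the following form of Hilbert's theorem; see \cite[\S10.6 and \S9.7]{SerMW}. It includes the case of a finite group.

\begin{thm}[Serre]\label{thm:hilbert}
Let $\Omega/\Q(t)$ be a Galois extension, unramified outside finitely many points, whose group $G$ is an $\ell$-adic Lie group. Then the decomposition group at $t=s$ is all of $G$ for every $s\in\Q$ outside a thin set. A thin set contains $O(S^{1/2})$ integers of absolute value at most $S$.
\end{thm}

\section{The strategy}\label{sec:strategy}

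From now on we fix $g\ge2$, and put
\[
n=2g+1,\qquad \epsilon=(-1)^g,\qquad a=(8g)^{2g},\qquad b=n^n.
\]
Then $\epsilon n\equiv1\pmod4$, and $a$ and $b$ are coprime. For a parameter $u$, set
\[
h(x)=4ux^n-4x+1,\qquad \delta=bu-a.
\]
Up to sign and powers of $2$ and $u$, the discriminant of $h$ is $\delta$.

Let $u$ be a unit in a number field. The curve $y^2=h(x)$ has good reduction away from $\delta$. At a prime dividing $\delta$ it acquires a node, and its Jacobian has bad reduction over every finite extension. So this curve is of use only when $u$ and $bu-a$ are both units, which is far too restrictive.

The remedy is to add one more branch point, placed exactly where the double root of $h$ appears. The identity
\begin{equation}\label{eq:euler}
n\,h(x)-x\,h'(x)=n-8gx
\end{equation}
shows that this position does not depend on $u$. We are led to the curve
\begin{equation}\label{eq:curve}
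C_u:\quad y^2=\epsilon\,(n-8gx)\,(4ux^n-4x+1),
\end{equation}
and we denote its Jacobian by $J_u$. The new branch point creates no new bad primes, and it turns each node into a cusp. The Jacobian then has good reduction at such a prime provided that the valuation of $\delta$ is divisible by $4$. The unit equation is thereby replaced by a condition which can be met in small degree. The proof of Theorem~\ref{thm:main} has the following steps.
\begin{enumerate}
\item[(a)] Show that $J_u$ has everywhere good reduction if $u$ is a unit and the ideal $(\delta)$ is a fourth power.
\item[(b)] Show that the pencil $J_u$ has full monodromy.
\item[(c)] Construct a one-parameter family of totally real units of degree $d$ as in (a).
\item[(d)] Specialize the parameter without losing the monodromy.
\end{enumerate}

\section{The curves}\label{sec:curves}

When $2gn$ is invertible, we write $x_0=n/(8g)$. Using $8g=4(n-1)$, we find
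\begin{equation}\label{eq:value}
h(x_0)=\frac{ub}{(n-1)a}-\frac{1}{n-1}=\frac{\delta}{2ga}.
\end{equation}

\begin{lem}\label{lem:roots}
Let $k$ be a field of characteristic different from $2$, and let $u\in k^\times$.
\begin{enumerate}
\item[(a)] If $\delta\ne0$, then $(n-8gx)h(x)$, viewed as a binary form of degree $2g+2$, has $2g+2$ distinct roots in $\Proj^1(\overline k)$.
\item[(b)] If $\delta=0$, then $2gn\neq0$ in $k$, the point $x_0$ is a root of $h$ of multiplicity exactly two, and the other roots of $h$ are simple.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $h$ has degree $n$ and $h(0)=1$, so its roots avoid $0$ and $\infty$. The linear form $n-8gx$ is non-zero, as $n$ and $8g$ are coprime. By~\eqref{eq:euler}, a root of $h$ is multiple if and only if it is the root of this linear form.

If $n=0$ or $g=0$ in $k$, the root of the linear form is $0$ or $\infty$ respectively, so all the roots are distinct. Moreover, exactly one of $a$ and $b$ vanishes, so $\delta\ne0$. Otherwise the root of the linear form is $x_0$, and by~\eqref{eq:value} it is a root of $h$ if and only if $\delta=0$. In that case its multiplicity is two, because $h''(x_0)=4un(n-1)x_0^{n-2}\ne0$.
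\end{proof}

In particular, in characteristic zero $C_u$ has genus $g$ whenever $u\delta\ne0$. It has the rational point $(x_0,0)$.

\subsection{Good reduction}

\begin{thm}\label{thm:local}
Let $u\in\CO_E^\times$, and suppose that $\delta\ne0$ and $4\mid v(\delta)$. Then $J_u$ has good reduction over $E$.
\end{thm}

\begin{proof}
We distinguish three cases.

\medskip\noindent\textbf{Case I: $\operatorname{char}k=2$.}
The right-hand side of~\eqref{eq:curve} equals $1+4R(x)$, where
\[
R(x)=\frac{\epsilon n-1}{4}+\epsilon n\,(ux^n-x)-2\epsilon g\,x\,h(x)\in\CO_E[x].
\]
This polynomial has degree $2g+2$, and its reduction is $ux^{2g+1}+x+c$ for some $c\in\F_2$. Put $y=2z+1$, $\xi=1/x$ and $w=z/x^{g+1}$. The charts
\[
z^2+z=R(x),\qquad w^2+\xi^{g+1}w=\xi^{2g+2}R(1/\xi)
\]
glue to a model of $C_u$ which is finite and flat over $\Proj^1_{\CO_E}$. The special fibre of the first chart is smooth. In the second chart the right-hand side reduces to $u\xi+\xi^{2g+1}+c\,\xi^{2g+2}$. Since $u$ is a unit, the special fibre is also smooth at $\xi=0$. Hence $C_u$ has good reduction.

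\medskip\noindent\textbf{Case II: $\operatorname{char}k\ne2$ and $v(\delta)=0$.}
By Lemma~\ref{lem:roots}(a), the branch points of $C_u$ remain distinct modulo $\pi$, and~\eqref{eq:curve} defines a smooth model.

\medskip\noindent\textbf{Case III: $\operatorname{char}k\ne2$ and $v(\delta)=4m>0$.}
By Lemma~\ref{lem:roots}(b), the elements $2gn$ and $x_0$ are units. Put $T=x-x_0$. By the same lemma and Hensel's lemma, there is a factorization
\[
h(x_0+T)=(T^2+\beta T+\gamma)\,r(T)
\]
in $\CO_E[T]$ in which $r(0)$ is a unit and the reduction $\overline r$ is separable of degree $2g-1$. Equation~\eqref{eq:value} gives $v(h(x_0))=4m$, so $v(\gamma)=4m$. Equation~\eqref{eq:euler} gives
\[
\beta r(0)+\gamma r'(0)=h'(x_0)=n\,h(x_0)/x_0,
\]
so $v(\beta)\ge4m$. With the unit $c=-8g\epsilon$, the curve is
\[
y^2=c\,T\,(T^2+\beta T+\gamma)\,r(T).
\]
This equation reduces to $y^2=\overline c\,T^3\,\overline r(T)$. The polynomial $T\overline r(T)$ is separable of degree $2g$, so the reduction is geometrically integral of geometric genus $g-1$.

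Now substitute $T=\pi^{2m}T_1$ and $y=\pi^{3m}y_1$. We get the integral equation
\[
y_1^2=c\,T_1\,\bigl(T_1^2+\pi^{-2m}\beta\,T_1+\pi^{-4m}\gamma\bigr)\,r(\pi^{2m}T_1).
\]
It reduces to $y_1^2=c_1T_1(T_1^2+\gamma_1)$ with $c_1,\gamma_1\in k^\times$, which is an elliptic curve. The generic points of these two reductions define two extensions of $v$ to $E(C_u)$. They are distinct, because $T$ is a unit for the first and not for the second. Lemma~\ref{lem:rank} now shows that $J_u$ has good reduction.
\end{proof}

\begin{cor}\label{cor:criterion}
Let $u$ be a unit in a number field $F$. If $(bu-a)\CO_F$ is the fourth power of an ideal, then $J_u$ has everywhere good reduction over $F$.
\end{cor}

\begin{proof}
We have $\delta\neq0$ because $a/b$ is not a unit. So Theorem~\ref{thm:local} applies at every prime of $F$.
\end{proof}

\begin{rem}
In Case III the stable reduction of $C_u$ has two components, so the curve itself has bad reduction. In genus $2$, reduction of this kind occurs in the example over $\Q(\sqrt{929})$ in~\cite{DK}. Our method depends on allowing it. It therefore concerns the analogue for abelian varieties of the question in~\cite{DS}, and not the question for smooth curves.
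\end{rem}

\subsection{Monodromy}

\begin{lem}\label{lem:degeneration}
Suppose that $2gn\in\CO_E^\times$, and let $u\in E$ satisfy $u\delta\ne0$.
\begin{enumerate}
\item[(a)] If $v(u)>0$, then over a finite extension of $E$ the Jacobian $J_u$ has semistable reduction of toric rank one.
\item[(b)] If $v(u)\le0$, then $J_u$ has potentially good reduction.
\end{enumerate}
\end{lem}

\begin{proof}
We are free to enlarge $E$. If $v(u)>0$, write $u=\lambda^{2g}$ and put $x=x_1/\lambda$, $y=y_1/\lambda$. Then
\[
y_1^2=\epsilon\,(n\lambda-8gx_1)(4x_1^n-4x_1+\lambda),
\]
which reduces to $y_1^2=32g\epsilon\,x_1^2(1-x_1^{2g})$. The special fibre is irreducible, and its only singularity is a node. This proves (a).

If $v(u)<0$, write $u=\lambda^{-n}$ and put $x=\lambda x_1$. The equation reduces to $y^2=\epsilon n(4x_1^n+1)$, which defines a smooth curve of genus $g$. If $v(u)=0$, we enlarge $E$ so that $4\mid v(\delta)$ and apply Theorem~\ref{thm:local}.
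\end{proof}

\begin{prop}\label{prop:monodromy}
Let $U$ be an indeterminate. For all large $\ell$, the absolute Galois group of $\Q(U)$ acts on $T_\ell J_U$ with image $\GSp_{2g}(\Z_\ell)$.
\end{prop}

\begin{proof}
The equation $h(x)=0$ defines the cover $U=(4x-1)/(4x^n)$ of degree $n$. Inertia above $U=0$ is generated by an $(n-1)$-cycle. By Lemma~\ref{lem:roots}(b), inertia above $U=a/b$ is generated by a transposition. So the Galois group of $h$ over $\Q(U)$ is doubly transitive and contains a transposition. Hence it is $S_n$.

Fix a prime $p\nmid2gn$. By Theorem~\ref{thm:hilbert}, there is a non-zero integer $u_0\in p\Z$ for which $h$ has Galois group $S_n$ over $\Q$. Moving $x_0$ to infinity, we can write $C_{u_0}$ as $y^2=f(x)$, where $f$ has degree $n$ and the same splitting field as $h$. By Lemma~\ref{lem:degeneration}(a) at $p$, Theorem~\ref{thm:ZH} applies to $J_{u_0}$. The proposition follows, since the image for $J_U$ contains a conjugate of the image for $J_{u_0}$.
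\end{proof}

\section{The fields}\label{sec:fields}

We now fix $d\ge2$ satisfying~\eqref{eq:cong}. This hypothesis is used only in the next lemma.

\subsection{A family of units}

\begin{lem}\label{lem:fourth}
The integer $a^d+b^d$ is a fourth power in $(\Z/ab\Z)^\times$.
\end{lem}

\begin{proof}
It suffices to show that $a$ is a fourth power in $\Z_p^\times$ for every $p\mid b$, and that $b^d$ is a fourth power in $\Z_p^\times$ for every $p\mid a$. If $p\mid n$, then $8g\equiv-4\pmod p$, so $a\equiv(2^g)^4\pmod p$. If $p$ is an odd prime dividing $g$, then $b\equiv1\pmod p$. In both cases Hensel's lemma applies. Finally, $b^d=(n^d)^n\equiv1\pmod{16}$ by~\eqref{eq:cong}, and the fourth powers in $\Z_2^\times$ form the group $1+16\Z_2$.
\end{proof}

Put
\[
H(X)=\prod_{j=2}^{d-1}(X+j),\qquad M=ab\prod_{j=2}^{d-1}(a+jb)=b^d\cdot\frac ab\,H\Bigl(\frac ab\Bigr),
\]
where the products are empty if $d=2$. By Lemma~\ref{lem:fourth}, there is an integer $s_0$, prime to $M$, such that $s_0^4\equiv a^d+b^d\pmod{ab}$.

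For a polynomial $P=X^d+c_{d-1}X^{d-1}+\dots+c_1X+1$, we have
\[
b^dP(a/b)=a^d+b^d+ab\sum_{i=1}^{d-1}c_i\,a^{i-1}b^{d-1-i}.
\]
Since $a$ and $b$ are coprime, we can choose $c_i\in\Z$ so that $b^dP(a/b)=s_0^4$. With an indeterminate $t$, define
\begin{equation}\label{eq:pencil}
P_t(X)=P(X)+\frac{t^4-s_0^4}{M}\,X\,H(X).
\end{equation}
This polynomial is monic of degree $d$ in $X$, and
\begin{equation}\label{eq:norms}
P_t(0)=1,\qquad b^dP_t(a/b)=t^4.
\end{equation}

In particular, $a/b$ is a root of the specialization $P_0\in\Z[1/M][X]$. We may assume that it is a simple root. This is automatic for $d=2$, when the other root is $b/a$. For $d\ge3$ we may replace $P$ by $P+X(bX-a)$, which preserves the conditions above and adds $a$ to $P_0'(a/b)$. Let $N\neq0$ be the numerator of $P_0'(a/b)$, and set
\[
\mathcal S=\{s\in\Z_{>0}:\ s\equiv s_0 \ (\mathrm{mod}\ M),\ \gcd(s,N)=1\}.
\]
As $s_0$ is prime to $M$, the set $\mathcal S$ contains an infinite arithmetic progression.

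\begin{prop}\label{prop:units}
Let $s\in\mathcal S$, let $u$ be a root of $P_s$, and put $F=\Q(u)$.
\begin{enumerate}
\item[(a)] The Jacobian $J_u$ has everywhere good reduction over $F$.
\item[(b)] If $s$ is large enough, then $F$ is totally real.
\end{enumerate}
\end{prop}

\begin{proof}
The polynomial $P_s$ is monic, with integer coefficients and constant term $1$. So $u$ is a unit. Let $\gp$ be a prime of $F$ dividing $\delta=bu-a$, and let $p$ be the rational prime below it. Then $p\nmid b$ and $u\equiv a/b\pmod\gp$. Hence $p\mid s$ by~\eqref{eq:norms}, and so $p\nmid MN$. It follows that $P_s\equiv P_0\pmod p$ and that $P_s'(a/b)$ is a $p$-adic unit.

Write $P_s(X)=(X-u)Q(X)$ in $\CO_F[X]$. Then $Q(a/b)\equiv P_s'(a/b)\pmod\gp$, so $Q(a/b)$ is a unit at $\gp$. Therefore
\[
v_\gp(\delta)=v_\gp(a/b-u)=v_\gp\bigl(P_s(a/b)\bigr)=4\,v_\gp(s).
\]
Part (a) now follows from Corollary~\ref{cor:criterion}.

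As $s\to\infty$, the polynomial $MP_s/s^4$ tends to $XH(X)$, which has $d-1$ simple real roots. So for large $s$, the polynomial $P_s$ has at least $d-1$ real roots, and hence all its roots are real.
\end{proof}

\subsection{The generic member}

Fix a prime $\ell$ for which the conclusion of Proposition~\ref{prop:monodromy} holds. Let $L$ be a splitting field of $P_t$ over $\Q(t)$, and let $U_1,\dots,U_d\in L$ be the roots.

\begin{prop}\label{prop:generic}
The polynomial $P_t$ is irreducible over $\Q(t)$, and its roots are transcendental over $\Q$. Let $V_i=T_\ell J_{U_i}\otimes\Q_\ell$, and let $\Gamma$ be any open subgroup of $\Gal(\overline L/L)$. Then:
\begin{enumerate}
\item[(a)] The image of $\Gamma$ in $\GSp(V_i)$ is open for each $i$.
\item[(b)] For $i\ne j$, the representations $V_i$ and $V_j$ of $\Gamma$ are not isomorphic.
\end{enumerate}
\end{prop}

\begin{proof}
We have
\[
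MP_t(X)=XH(X)\,t^4+MP_0(X).
\]
The only possible rational roots of $P$ are $\pm1$, so $P$ is prime to $XH$. Hence so is $P_0$. As $X$ divides $XH$ exactly once, Eisenstein's criterion at $X$, applied to the reversed polynomial in $t$, shows that $P_t$ is irreducible in $\Q[X,t]$. It is therefore irreducible over $\Q(t)$. The same equation shows that $t^4\in\Q(U_i)$. So $U_i$ is transcendental and $L$ is a finite extension of $\Q(U_i)$. Part (a) now follows from Proposition~\ref{prop:monodromy}.

For (b), choose a discrete valuation $v$ of $L$, trivial on $\Q$, with $v(U_i)>0$. Put
\[
\mu=\frac{t^4-s_0^4}{M}=-\frac{P(U_i)}{U_iH(U_i)}.
\]
Then $v(\mu)<0$, so $P_t/\mu$ is $v$-integral and reduces to $XH(X)$. Since $0$ is a simple root of $XH(X)$, exactly one root of $P_t$ has positive valuation. Thus $v(U_j)\le0$. By Lemma~\ref{lem:degeneration}, $J_{U_j}$ has potentially good reduction at $v$, while $J_{U_i}$ does not. So the intersection of $\Gamma$ with an inertia group at $v$ acts through a finite group on $V_j$, and through an infinite group on $V_i$.
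\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\Omega$ be the field generated over $L$ by the $\ell$-power torsion of $J_{U_1},\dots,J_{U_d}$. It is Galois over $\Q(t)$. Its group $G$ is an $\ell$-adic Lie group, because the open subgroup $\Gal(\Omega/L)$ is a closed subgroup of $\GSp_{2g}(\Z_\ell)^d$. Outside finitely many values of $t$, the roots of $P_t$ are distinct and different from $0$ and $a/b$. At these values the curves $C_{U_i}$ have good reduction, and $\Omega/\Q(t)$ is unramified.

Let $\mathcal S'$ be the set of $s\in\mathcal S$ which avoid this finite exceptional set, are large enough for Proposition~\ref{prop:units}(b), and have decomposition group $G$. By Theorem~\ref{thm:hilbert}, the set $\mathcal S'$ has $\gg S$ elements up to $S$, for large $S$.

Let $s\in\mathcal S'$, and let $u_1,\dots,u_d$ be the roots of $P_s$. Specialization identifies the action of $\Gal(\Qbar/\Q)$ on these roots and on the Tate modules of the $J_{u_i}$ with the action of $G$ on the $U_i$ and on the Tate modules of the $J_{U_i}$. In particular, $P_s$ is irreducible. Put $F=\Q(u_1)$ and $A=J_{u_1}$. By Proposition~\ref{prop:units}, the field $F$ is totally real of degree $d$, and $A$ has everywhere good reduction. By Proposition~\ref{prop:generic}(a) and Lemma~\ref{lem:one-prime}, $A$ is generic.

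The Galois conjugates of $A$ are the $J_{u_i}$. An isogeny between two of them would be defined over a number field. It would then make $V_i$ and $V_j$ isomorphic on an open subgroup, contrary to Proposition~\ref{prop:generic}(b). This proves (a), (b) and (c).

It remains to count the fields. For $s\le S$, the coefficients of $P_s$ are $O(S^4)$. So the discriminant of $F$ is $O(S^{8d-8})$, and the logarithmic embedding of $u_1$ has length $O(\log S)$. In any totally real field of degree $d$, the logarithmic embedding of a unit other than $\pm1$ has length bounded below in terms of $d$ alone. So each such field contains $O((\log S)^{d-1})$ units of the relevant size, uniformly in the field. Distinct values of $s$ give distinct minimal polynomials, by~\eqref{eq:norms}. Hence the elements of $\mathcal S'$ up to $S$ yield $\gg S(\log S)^{1-d}$ non-isomorphic fields. Taking $S$ to be a small constant times $X^{1/(8d-8)}$ completes the proof. \qed

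\section{The examples}\label{sec:examples}

For $d=2$ we have $H=1$, $M=ab$ and $N=a^2-b^2$. The construction then takes the following form.

\begin{thm}\label{thm:quadratic}
Let $g\equiv0,3\pmod4$. Let $s$ be a positive integer such that
\[
s^4\equiv a^2+b^2\pmod{ab},\qquad \gcd(s,a^2-b^2)=1,\qquad s^2>a+b;
\]
such integers form a set of positive density. Put
\[
c=\frac{s^4-a^2-b^2}{ab},\qquad F=\Q\bigl(\sqrt{c^2-4}\bigr),\qquad u=\frac{-c+\sqrt{c^2-4}}{2}.
\]
\begin{enumerate}
\item[(a)] The field $F$ is real quadratic, and $J_u$ has everywhere good reduction over $F$.
\item[(b)] With $O(S^{1/2})$ exceptions $s\le S$, the Jacobian $J_u$ is generic and is not isogenous over $\Qbar$ to its Galois conjugate.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Sect.~\ref{sec:fields} to each of the finitely many admissible classes $s_0$ modulo $ab$. In each case $P_s=X^2+cX+1$. The inequality $s^2>a+b$ gives $c>2$, so $c^2-4$ is positive and is not a square. Part (a) is Proposition~\ref{prop:units}, and (b) was shown in the proof of Theorem~\ref{thm:main}.
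\end{proof}

The first case is $g=3$, where $a=24^6=2^{18}3^6$ and $b=7^7$. We have
\[
12931^2+7^7=1282\cdot2^{17},\qquad 7^7-247^2=1046\cdot3^6.
\]
So the congruence in Theorem~\ref{thm:quadratic} holds whenever
\[
s\equiv12931\ (\mathrm{mod}\ 2^{16}),\qquad s\equiv247\ (\mathrm{mod}\ 3^6),\qquad s\equiv24^3\ (\mathrm{mod}\ 7^7).
\]
For every such $s>0$ which is prime to $24^{12}-7^{14}$, the Jacobian of
\[
y^2=(24x-7)(4ux^7-4x+1)
\]
is an abelian threefold with everywhere good reduction over the real quadratic field $\Q(u)$. It is generic for almost all of these $s$.

\begin{rem}
Let $F$ and $A$ be as in Theorem~\ref{thm:main}. For every prime $\ell$, the extension $F(A[\ell^\infty])/F$ is unramified at all finite primes not dividing $\ell$, and its Galois group is open in $\GSp_{2g}(\Z_\ell)$. Thus, for $g\equiv0,3\pmod4$, a single real quadratic field has such extensions for all $\ell$ at once.
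\end{rem}

\begin{rem}\label{rem:obstruction}
The restriction on $g$ in Theorem~\ref{thm:quadratic} cannot be removed by a better choice of units. Suppose that $u$ is a unit in a quadratic field and that $(bu-a)$ is the fourth power of an ideal. The norm of $bu-a$ is then $\pm s^4$ for some odd integer $s$. It is also congruent to $\pm b^2$ modulo $16$. Hence $n\equiv\pm1\pmod8$, that is, $g\equiv0,3\pmod4$. For $g\ge5$ with $g\equiv1,2\pmod4$, we do not know whether the quartic fields of Corollary~\ref{cor:main}(b) can be replaced by quadratic ones.
\end{rem}

\end{document}
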